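\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\frm}{\mathfrak{m}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lead}{lt}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{mainTheorem}[subsection]{Main Theorem}
\newtheorem{extensionLemma}[subsection]{Extension Lemma}
\newtheorem{transferCriterion}[subsection]{Transfer Criterion}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{sectionItem}[subsection]{}

\begin{document}

\title[A short proof of Denef's theorem]{A SHORT PROOF OF DENEF'S THEOREM ON COLLIOT-TH\'{E}L\`{E}NE'S CONJECTURE}
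\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Denef's theorem on surjectivity on $p$-adic points, using neither toroidalization of morphisms nor the Ax--Kochen--Er\v{s}ov principle. Their place is taken by one lemma on polynomials in a single variable, which we prove directly from Hensel's Lemma.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper gives a short proof of the following result of Denef \cite[Main Theorem 1.2]{Denef}.

\begin{mainTheorem}\label{th-main}
Let $X$ and $Y$ be nonsingular, proper, geometrically integral varieties over $\Q$, and let $f: X \to Y$ be a dominant morphism whose generic fibre is geometrically integral. Suppose that the following holds whenever $f': X' \to Y'$ is a modification of $f$, between nonsingular varieties, that leaves the generic fibre unchanged.
\begin{itemize}
\item[(S)] For each prime divisor $D'$ on $Y'$, some irreducible component $C'$ of $f'^*(D')$ occurs with multiplicity $1$ and is such that the generic fibre of $C' \to D'$ is geometrically integral.
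\end{itemize}
Then $f(X(\Q_p)) = Y(\Q_p)$ for all but finitely many primes $p$.
\end{mainTheorem}

A \emph{modification} of a variety is a proper birational morphism onto it from another variety. A \emph{modification of $f$} is a morphism $f': X' \to Y'$ that commutes with $f$ through modifications $X' \to X$ and $Y' \to Y$.

Colliot-Th\'{e}l\`{e}ne \cite{CT} conjectured the conclusion under a stronger hypothesis, which involves all discrete valuations on the function field of $Y$ and not only the divisorial ones. He showed that his conjecture implies the theorem of Ax and Kochen \cite{AK} on $p$-adic forms.

The main difficulty is to find one finite set of exceptional primes that serves for all points of $Y$, however close they are to the singular fibres. The earlier proofs known to us overcome it with one of two substantial theorems. The first is weak toroidalization of morphisms \cite{AbK, ADK}. Denef uses it through the Tameness Theorem of \cite{Denef-AK}. Loughran, Skorobogatov and Smeets \cite{LSS} combine it with logarithmic geometry and obtain a necessary and sufficient condition for surjectivity.

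The second is the Ax--Kochen--Er\v{s}ov principle. In \cite[6.3]{Denef} Denef sketches a proof of the original conjecture, which arose from a conversation with Colliot-Th\'{e}l\`{e}ne, Gabber and Wittenberg. There the principle replaces $\Q_p$ by $F((t))$, with $F$ an ultraproduct of finite fields, and an arc on $Y$ is moved slightly and then lifted by Hensel's Lemma. Pop \cite{Pop} obtained Theorem \ref{th-main} itself, along with more general results, by applying the principle to the henselization of $F(t)$. His paper is the closest to ours, and the idea of reaching divisorial valuations through algebraic power series should be credited to him.

We keep the outline of these last two proofs, but we do without the principle on which they rest. The passage from $F((t))$ to $\Q_p$ is proved in full in section \ref{sec-transfer}, from the Extension Lemma \ref{lem-extension}. The main simplification is the proof of that lemma. It considers a polynomial of least degree at which an extension fails, and applies Hensel's Lemma to it. It needs no structure theory of valued fields and no model theory of the value group. On the geometric side, Lemma \ref{lem-divisorial} moves any arc directly to a divisorial one. So only the function field of $Y$ appears, whereas \cite{Pop} passes through a criterion on the residue fields of all points of $Y$. We do use an ultrafilter, so the proof gives no bound on the exceptional primes and is not purely geometric in the sense of \cite{Denef}.

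Section \ref{sec-prelim} contains preliminaries. Sections \ref{sec-transfer} and \ref{sec-arcs} are independent of each other, and the Main Theorem is deduced from them in section \ref{sec-main}.

\begin{sectionItem}\label{conventions} \emph{Terminology and quoted results.}

A \emph{variety} over a field is an integral separated scheme of finite type. For a valued field $A$ we write $\ord$ for the valuation, $\cO_A$ for the valuation ring and $\frm_A$ for its maximal ideal. We call $A$ \emph{henselian} if, for each $G \in \cO_A[T]$, every simple root of $G$ modulo $\frm_A$ lifts to a root of $G$ in $\cO_A$. An \emph{arc} on a variety $V$ over $\Q$ is a point of $V(F[[t]])$, for a given field $F \supset \Q$. Its \emph{centre} is the image in $V$ of the closed point of $\Spec F[[t]]$.

Besides Hensel's Lemma and basic algebraic geometry, we use two classical results.

(a) Every variety $V$ over $\Q$ has a nonsingular modification that is an isomorphism over the nonsingular locus of $V$ \cite{Hironaka}. We need this only to produce the modifications to which (S) refers.

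(b) If $F$ is a nonprincipal ultraproduct of the fields $\F_p$, then every geometrically integral variety over $F$ has an $F$-point. This is a standard form of the Lang--Weil bound \cite{LW}; see \cite{Ax} or \cite[\S 11.3]{FJ}.
\end{sectionItem}

\section{Leading terms and ultraproducts}\label{sec-prelim}

\begin{definition}\label{def-lt}
Let $k$ be a field, $\Gamma$ an ordered abelian group, and $k[\tau^\Gamma]$ the group algebra. A \emph{field with leading terms in} $k[\tau^\Gamma]$ is a field $A$ with a valuation $\ord: A^\times \to \Gamma$, an embedding of its residue field in $k$, and a homomorphism $\ac: A^\times \to k^\times$ that agrees with the residue map on $\cO_A^\times$. The \emph{leading term} of $x \in A^\times$ is the monomial
$$ \lead(x) := \ac(x)\, \tau^{\ord(x)}, $$
and $\lead(0) := 0$. We do not require $\ord$ or $\ac$ to be surjective, so we may enlarge $k$ and $\Gamma$, or pass to a subfield of $A$.
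\end{definition}

The basic examples are $\Q_p$, with $\ac(p) = 1$, and $k((t))$, with $\ac(t) = 1$.

\begin{sectionItem}\label{obs-lt} \textbf{Observations.}

(a) The map $\lead$ is multiplicative, and $\lead(x) = \lead(y)$ if and only if $y \in x(1 + \frm_A)$. Thus $\lead(x)$ records what \cite{Denef} calls the multiplicative residue of $x$.

(b) Say that $x$ and $y$ \emph{cancel} if $\lead(x) = -\lead(y) \neq 0$. If they cancel, then $\ord(x+y) > \ord(x)$. If they do not, then $\lead(x+y)$ is the lowest term of $\lead(x) + \lead(y)$, taken to be $0$ when $x=y=0$. To see this, assume by symmetry that $x \neq 0$ and $\ord(x) \leq \ord(y)$, and write $x + y = x(1 + y/x)$. In particular, in the absence of cancellation, $\lead(x)$ and $\lead(y)$ determine $\lead(x+y)$ by a rule that does not depend on $A$.

(c) In a henselian field, each countable subset lies in a countable henselian subfield, namely the relative algebraic closure of the field that it generates.
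\end{sectionItem}

Let $\cU$ be a nonprincipal ultrafilter on the set of primes. We say that a property holds for \emph{most} $p$ if it holds on a member of $\cU$. The \emph{ultraproduct} $\prod_\cU S_p$ of sets $S_p$ consists of the families $(s_p)$ with $s_p \in S_p$ defined for most $p$, two families being identified if they agree for most $p$. When all $S_p$ equal $S$ we write $S^\cU$, and we regard $S$ as the subset of constant families.

An ultraproduct of fields with leading terms is again such a field, with $\ord$ and $\ac$ computed componentwise. It is henselian if the factors are.

\begin{sectionItem}\label{obs-ultra} \textbf{Observations.} Let $B = \prod_\cU B_p$ be an ultraproduct of fields.

(a) Suppose that the $B_p$ contain $\Q$. For varieties $V$ over $\Q$ we have $V(B) = \prod_\cU V(B_p)$, functorially in $V$. This is clear for affine $V$, and follows in general from a finite affine covering. Hence, for a morphism $X \to Y$ of such varieties, a point $(y_p)$ of $Y(B)$ lifts to $X(B)$ if and only if $y_p$ lifts to $X(B_p)$ for most $p$.

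(b) \emph{Compactness.} A countable system of polynomial equations over $B$, in countably many unknowns, has a solution in $B$ if each finite subsystem has one. If the $B_p$ have leading terms, the system may also contain conditions $\lead(x - e) = \lead(c)$ on an unknown $x$, with $e, c \in B$.

Indeed, number the conditions and choose representatives of their coefficients. For each $p$, take a solution in $B_p$ of the first $m_p$ conditions, with $m_p \leq p$ as large as possible. For each $m$ we have $m_p \geq m$ for most $p$, so these solutions define a solution in $B$ of the whole system.

(c) The field $F = \prod_\cU \F_p$ has characteristic zero. It is uncountable: apply (b) to the equations $(x - e)w_e = 1$, with $e$ running through a countable subset of $F$. So $F$ has infinite transcendence degree over $\Q$.
\end{sectionItem}

\section{The Extension Lemma and the Transfer Criterion}\label{sec-transfer}

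\begin{extensionLemma}\label{lem-extension}
Let $A$ and $B$ be henselian fields with leading terms in $k[\tau^\Gamma]$, where $k$ has characteristic zero. Assume that $A$ is countable, that $B$ is an ultraproduct of fields with leading terms as in section \ref{sec-prelim}, and that $\lead(A) \subset \lead(B)$. Then any embedding of a subfield $E \subset A$ in $B$ that preserves leading terms extends to an embedding of $A$ in $B$ that preserves leading terms.
\end{extensionLemma}

The statement is known: it is the embedding form of the quantifier elimination theorems of Pas \cite{Pas} and Basarab \cite{Basarab}. Such embeddings are usually built by treating residue field extensions, value group extensions and immediate extensions separately, with the help of henselizations and pseudo-convergent sequences. The proof below makes no such distinction. It borrows the polynomial of least degree from Kaplansky \cite{Kaplansky}, the control of a polynomial through its derivative from Cohen \cite{Cohen} (see also \cite{Flenner}), and the division by the derivative from the Cohen--H\"{o}rmander proof of the Tarski--Seidenberg theorem \cite[Appendix A]{Hormander}.

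\begin{proof}
By Zorn's Lemma we may assume that the embedding has no proper extension that preserves leading terms. Identify $E$ with its image, and suppose that $E \neq A$. Call a pair $(a,b) \in (A \setminus E) \times B$ \emph{matched} if
\begin{equation}\label{eq-matched}
\lead(a - e) = \lead(b - e) \quad \text{for all } e \in E.
\end{equation}

Matched pairs exist. Indeed, fix $a \in A \setminus E$. By compactness \ref{obs-ultra}(b) it suffices to satisfy (\ref{eq-matched}) for $e$ in a finite set. Take $e_0$ in this set with $\ord(a - e_0)$ maximal, and choose $b \in B$ with $\lead(b - e_0) = \lead(a - e_0)$. For $e$ in the set, the summands in $a - e = (a - e_0) + (e_0 - e)$ do not cancel, by the choice of $e_0$. So $\lead(a-e) = \lead(b-e)$ by \ref{obs-lt}(b).

Say that $P \in E[T]$ \emph{separates} $(a,b)$ if $\lead(P(a)) \neq \lead(P(b))$. Every matched pair is separated by some polynomial, since otherwise $a \mapsto b$ would define an embedding of $E(a)$ that preserves leading terms. Among all matched pairs and all polynomials separating them, choose $(a,b)$ and $P$ with $d := \deg P$ minimal. Clearly $d \geq 1$. We will find a matched pair of roots of $P$.

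For any $e \in E$ we can write
$$ P = \tfrac{1}{d}\,(T - e)\,P' + R, \qquad R \in E[T], \quad \deg R < d, $$
where $P'$ is the derivative of $P$. None of $T-e$, $P'$, $R$ separates $(a,b)$. Thus each of the two summands has the same leading term at $a$ as at $b$, but their sum does not. By \ref{obs-lt}(b) the summands cancel, both at $a$ and at $b$. Hence $P'(a)$ and $P'(b)$ are nonzero, and $\alpha := P(a)/P'(a)$ and $\beta := P(b)/P'(b)$ satisfy
$$ \ord(\alpha) > \ord(a - e), \qquad \ord(\beta) > \ord(b - e) \qquad \text{for all } e \in E. $$
So adding an element of $\alpha\cO_A$ to $a$ changes none of the nonzero leading terms $\lead(a-e)$, and likewise for $b$. It follows that
\begin{equation}\label{eq-ball}
(a + \alpha u,\; b + \beta w) \ \text{ is matched, for all } u \in \cO_A,\ w \in \cO_B.
\end{equation}

We claim that $P(a + \alpha u) = 0$ for some $u \in \cO_A$. We may assume that $P(a) \neq 0$. Put $G(T) := P(a + \alpha T)/P(a)$, so that
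$$ G(0) = 1, \qquad G'(T) = P'(a + \alpha T)/P'(a). $$
For $u \in \Z$, (\ref{eq-ball}) and the minimality of $d$ give
$$\lead(P'(a + \alpha u)) = \lead(P'(b)) = \lead(P'(a)),$$
that is, $G'(u) - 1 \in \frm_A$. As $\Q \subset \cO_A$, interpolation shows that all coefficients of $G' - 1$ lie in $\frm_A$. Integrating, we get $G \in 1 + T + \frm_A[T]$. By Hensel's Lemma $G$ has a root in $\cO_A$, which proves the claim. The same argument in $B$ gives $w \in \cO_B$ with $P(b + \beta w) = 0$.

The pair $(a + \alpha u, b + \beta w)$ is matched, so some polynomial separates it. Since $P$ vanishes at both of its members, the remainder of that polynomial on division by $P$ separates it too. This contradicts the minimality of $d$.
\end{proof}

The next statement follows by applying the Extension Lemma twice, in a sandwich argument of a kind familiar from model theory.

\begin{transferCriterion}\label{crit-transfer}
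Let $f: X \to Y$ be a morphism of varieties over $\Q$. Suppose that $X(F((t))) \to Y(F((t)))$ is surjective for every nonprincipal ultraproduct $F$ of the fields $\F_p$. Then $X(\Q_p) \to Y(\Q_p)$ is surjective for all but finitely many $p$.
\end{transferCriterion}

\begin{proof}
Suppose that for infinitely many $p$ there is a point $y_p \in Y(\Q_p)$ that does not lift to $X(\Q_p)$. Choose a nonprincipal ultrafilter $\cU$ containing this set of primes, and put
$$ L := \textstyle\prod_\cU \Q_p, \qquad F := \prod_\cU \F_p, \qquad \Gamma := \Z^\cU. $$
By \ref{obs-ultra}(a), applied twice, the point $y := (y_p) \in Y(L)$ lifts neither to $X(L)$ nor to $X(L^\cU)$.

Through the inclusions $F \subset F^\cU$ and $\Gamma \subset \Gamma^\cU$ as constant families, the henselian fields $L$, $F((t))^\cU$ and $L^\cU$ all have leading terms in the group algebra of $\Gamma^\cU$ over $F^\cU$. Their sets of leading terms are, respectively,
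$$ F \cdot \tau^{\Gamma} \ \subset\ F^\cU \cdot \tau^{\Gamma} \ \subset\ F^\cU \cdot \tau^{\Gamma^\cU}. $$
The inclusion $L \subset L^\cU$ preserves leading terms, and in all three fields $\lead(q) = q$ for $q \in \Q$.

By \ref{obs-lt}(c), the point $y$ is defined over a countable henselian subfield $E \subset L$. The Extension Lemma extends the identity of $\Q$ to an embedding $\varphi: E \to F((t))^\cU$ that preserves leading terms. By the hypothesis and \ref{obs-ultra}(a), we have $\varphi(y) = f(x)$ for some $x \in X(F((t))^\cU)$. The point $x$ is defined over a countable henselian subfield $A \subset F((t))^\cU$ containing $\varphi(E)$. The Extension Lemma now extends $\varphi^{-1}: \varphi(E) \to E \subset L^\cU$ to an embedding $\psi: A \to L^\cU$. Then $\psi(x) \in X(L^\cU)$ is a lift of $y$, a contradiction.
\end{proof}

\section{Divisorial arcs}\label{sec-arcs}

\noindent
In this section $Y$ is a nonsingular variety over $\Q$, and $F$ is a field of infinite transcendence degree over $\Q$.

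\begin{definition}
An arc $y \in Y(F[[t]])$ is \emph{divisorial} if it lifts to an arc on a nonsingular modification $Y'$ of $Y$ whose centre has codimension at most $1$ in $Y'$.
\end{definition}

The following lemma is a variant of the fact that the generic arc of an irreducible cylinder defines a divisorial valuation \cite{ELM, dFEI}. As in \cite{Pop}, we work with algebraic power series.

\begin{lemma}\label{lem-divisorial}
For each $N \geq 1$, every arc $y \in Y(F[[t]])$ is congruent modulo $t^N$ to a divisorial arc.
\end{lemma}

\begin{proof}
Let $K$ be the function field of $Y$. We may assume that $n := \dim Y \geq 1$. Choose an affine neighbourhood $V$ of the centre of $y$ with an \'{e}tale morphism $(z_1, \dots, z_n): V \to \A^n$. The reduction of $y$ modulo $t^N$ lies in $V(k[t]/(t^N))$ for some finitely generated subfield $k \subset F$. Let $q_i \in k[t]$ represent $z_i(y)$ modulo $t^N$. Choose $c_1, \dots, c_n \in F$ algebraically independent over $k$, and put $l := k(c_1, \dots, c_n)$. By Hensel's Lemma there is an arc $y_N \in V(l[[t]])$, congruent to $y$ modulo $t^N$, with
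$$ z_i(y_N) = q_i(t) + c_i t^N \qquad (i = 1, \dots, n). $$
These $n$ polynomials are algebraically independent over $\Q$, as one sees by setting $t = 1$. Hence $y_N$ embeds $K$ in $l((t))$. Since $K$ is algebraic over $\Q(z_1, \dots, z_n)$, the compositum $K \cdot l(t)$ is algebraic over $l(t)$.

Let $\kappa \subset l$ be the field of constant terms of the elements of $K \cap l[[t]]$. A transcendence basis of $l$ over $\kappa$ is algebraically independent over $K$: otherwise divide a relation by a coefficient of least order and set $t = 0$. Counting transcendence degrees over $\Q$ inside $K \cdot l(t)$, we find
$$ n + (\trdeg l - \trdeg \kappa) \leq \trdeg l + 1. $$
So $\trdeg \kappa \geq n-1$, and there are $g_1, \dots, g_{n-1} \in K \cap l[[t]]$ whose constant terms are algebraically independent over $\Q$.

Let $Y'$ be a resolution of the closure of the graph of the rational map $(g_1, \dots, g_{n-1})$ from $Y$ to $(\PP^1)^{n-1}$. By the valuative criterion of properness, $y_N$ lifts to $Y'$. The centre of the lift maps to the generic point of $(\PP^1)^{n-1}$, so it has codimension at most $1$ in $Y'$.
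\end{proof}

\section{Proof of the Main Theorem \ref{th-main}}\label{sec-main}

\noindent
Let $f: X \to Y$ satisfy the hypotheses of the Main Theorem, and let $F$ be a nonprincipal ultraproduct of the fields $\F_p$. By \ref{obs-ultra}(c), section \ref{sec-arcs} applies to $F$. Condition (S) is used only in the next lemma, which is the lifting argument of \cite[6.3]{Denef}.

\begin{lemma}\label{lem-lift}
Every divisorial arc $y \in Y(F[[t]])$ lifts to $X(F[[t]])$.
\end{lemma}

\begin{proof}
Lift $y$ to an arc $y'$ on a nonsingular modification $Y'$, with centre $\xi$ of codimension at most $1$. Let $U \subset Y$ be a dense open subset over which $Y' \to Y$ is an isomorphism, and let $X'$ be a resolution, as in \ref{conventions}(a), of the closure of $f^{-1}(U)$ in $X \times_Y Y'$. The resulting modification $f': X' \to Y'$ of $f$ agrees with $f$ over $U$, so it satisfies (S).

The fibre of $f'$ over $\xi$ has a geometrically integral open subscheme $W$ along which $f'$ is smooth. Indeed, if $\xi$ is the generic point of $Y'$, take the whole fibre. Otherwise $\xi$ is the generic point of a prime divisor $D'$, and $f'$ is flat over the discrete valuation ring $\cO_{Y',\xi}$. At the generic point of the component $C'$ given by (S), the fibre is reduced, and hence smooth because the characteristic is zero. Take for $W$ a small neighbourhood of that point in the fibre.

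The arc $y'$ embeds the residue field of $\xi$ in $F$. By \ref{conventions}(b), the base change of $W$ to $F$ has an $F$-point. As $f'$ is smooth along $W$, Hensel's Lemma extends this point to an arc on $X'$ above $y'$. Its image on $X$ is a lift of $y$.
\end{proof}

\begin{sectionItem} \emph{Proof of the Main Theorem \ref{th-main}.}

Since $Y$ is proper, $Y(F((t))) = Y(F[[t]])$. By the Transfer Criterion \ref{crit-transfer} it therefore suffices to lift any arc $y \in Y(F[[t]])$ to $X$. Lemmas \ref{lem-divisorial} and \ref{lem-lift} give, for each $N \geq 1$, an arc $x_N \in X(F[[t]])$ with $f(x_N) \equiv y$ modulo $t^N$.

Let $V$ be an affine neighbourhood of the centre of $y$, and cover $f^{-1}(V)$ by finitely many affine open subsets. One of them, say $X_0$, contains $x_N$ for infinitely many $N$. In affine coordinates on $X_0$ and $V$, the conditions $x \in X_0(F[[t]])$ and $f(x) = y$ form a countable system of polynomial equations over $F$. The unknowns are the coefficients of the power series that make up $x$. Each finite subsystem is solved by some $x_N$. By compactness \ref{obs-ultra}(b) the whole system has a solution, and this is the required lift of $y$. \qed
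\end{sectionItem}

\begin{sectionItem} \emph{Two variants.} The same proof gives two known extensions of the Main Theorem.

(a) The ground field may be any number field $k_0$, as in \cite{Denef}. Index the ultraproducts by the finite places of $k_0$, define $\ac$ on each completion by choosing a uniformizer, and use the norm of the place as the bound in \ref{obs-ultra}(b). In the proof of \ref{crit-transfer}, start from the identity of $k_0$. In section \ref{sec-arcs}, take all fields to contain $k_0$.

(b) Condition (S) may be weakened to the condition of \cite{LSS} that the fibre over the generic point $\xi$ of $D'$ be \emph{pseudo-split}. This means that each element of the absolute Galois group of the residue field of $\xi$ fixes some geometric component of multiplicity $1$. The absolute Galois group of $F$ is procyclic \cite{Ax}, so such a fibre acquires a geometrically integral component of multiplicity $1$ over $F$. The proof of Lemma \ref{lem-lift} needs nothing more. This recovers the sufficiency part of \cite[Theorem 1.4]{LSS}.
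\end{sectionItem}

\end{document}
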